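\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\A}{\mathcal A}
\newcommand{\Goods}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\NSW}{\mathsf{NSW}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Rematch}{\mathsf{Rematch}}
\newcommand{\Main}{\mathsf{SampleRematch}}

\title{Optimal Approximation of Submodular Nash Social Welfare\\ in Large Markets through Sampling and Rematching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximizing the Nash social welfare ($\NSW$) of $n$ symmetric agents with monotone submodular valuations. Garg, Kulkarni and Kulkarni showed that it is $\mathsf{NP}$-hard to beat the factor $\frac{e}{e-1}\approx1.582$, and that this factor can be matched when $n$ is constant. For unbounded $n$, the best published factor is $3.56+\eps$.

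We match the hardness bound for large heterogeneous markets. Our algorithm is randomized, runs in polynomial time and uses only value queries. Its factor is $\frac{e}{e-1}+o(1)$ whenever the number of distinct valuations is $o(n)$. Nothing is assumed about the number of items, their values or the sizes of optimal bundles. This also settles the approximability of the problem under identical valuations, for every number of agents.

These results follow from a guarantee that holds on all instances. The algorithm obtains a $(1-1/e-\eps)$ fraction of the value of every solution of the configuration LP in which no agent receives any one item with probability more than $\mathrm{poly}(\eps)$.
\end{abstract}

\section{Introduction}
A set $\Goods$ of $m$ indivisible items is to be divided among a set $\A$ of $n$ agents. Agent $i$ has a monotone submodular valuation $v_i:2^{\Goods}\to\mathbb R_+$. The symmetric $\NSW$ problem asks for a partition $(S_1,\dots,S_n)$ of $\Goods$ that maximizes
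\[
\NSW(S_1,\dots,S_n)=\Big(\prod_{i\in\A}v_i(S_i)\Big)^{1/n}.
\]
We write $\OPT$ for the maximum.

Garg, Kulkarni and Kulkarni~\cite{GKK} gave an $O(n\log n)$-approximation. They also proved a hardness factor of $\frac{e}{e-1}$ and matched it for constantly many agents. For general $n$ the factor has since fallen to $380$~\cite{LV}, then $4+\eps$~\cite{GHLVV}, and then $3.56+\eps$~\cite{BFHLZ}. For the sum of valuations, $\frac{e}{e-1}$ is the exact threshold~\cite{KLMM,Von}. The central remaining question is whether the geometric mean is any harder than the sum.

We show that it is no harder in large markets, where a typical valuation is shared by many agents. We do not settle the question for unrestricted instances.

\subsection{Model}
We write $v(j)$ for $v(\{j\})$ and $v(j\mid B)$ for $v(B\cup\{j\})-v(B)$. Valuations satisfy $v(\emptyset)=0$, and $v(j\mid B)$ is nonnegative and nonincreasing in $B$. They are given by value oracles whose answers are rationals of polynomial length. We assume $\OPT>0$, which a bipartite matching can test. Throughout,
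\[
\alpha=1-1/e .
\]
The parameter $\eps$ is smaller than a suitable absolute constant, $1/\eps$ is an integer, and $O(\cdot)$ hides only absolute constants. We describe real arithmetic and continuous-time sampling exactly; polynomial precision suffices for both.

\begin{definition}
A \emph{fractional allocation} gives each agent $i$ a random set $S_i$, such that $\sum_i\Pr[j\in S_i]\le1$ for every item $j$. Its value is $\exp\big(\frac1n\sum_i\E\ln v_i(S_i)\big)$. It is \emph{$\delta$-spread} if all but at most $\delta n$ agents $i$ satisfy $\Pr[j\in S_i]\le\delta$ for every $j$. We write $\OPT_\delta$ for the largest value of a $\delta$-spread fractional allocation.
\end{definition}

Fractional allocations are the solutions of the configuration LP of~\cite{FL,FHLZ}. Every lottery over integral allocations is one.

\subsection{Results}
\begin{theorem}\label{thm:main}
There is a constant $C$ and a randomized algorithm, polynomial in the input size and $1/\eps$, that on every symmetric submodular instance returns an allocation with
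\[
\E[\NSW]\ \ge\ (1-1/e-\eps)\,\OPT_\delta,\qquad\text{where }\delta=(\eps/C)^{24}.
\]
\end{theorem}

The parameter $\delta$ does not depend on $n$, $m$ or the range of the valuations. If the agents have only $t$ distinct valuations, shuffling the optimal bundles among agents with equal valuations gives a spread lottery of value $\OPT$. This yields the factor $\frac e{e-1}+O((t/n)^{1/48})$. Table~\ref{tab} lists the consequences. We know of no earlier algorithm with the optimal factor for an unbounded number of agents, even under identical valuations.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Symmetric submodular instances} & \textbf{Hardness} & \textbf{Earlier factor} & \textbf{This paper}\\\hline
Constant $n$ & $\frac e{e-1}$ & $\frac e{e-1}$ \cite{GKK} & \\\hline
Identical valuations, any $n$ & $\frac e{e-1}$ & $3.56$ \cite{BFHLZ} & $\frac e{e-1}$\\\hline
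$O(1)$ distinct valuations, any $n$ & $\frac e{e-1}$ & $3.56$ \cite{BFHLZ} & $\frac e{e-1}$\\\hline
$o(n)$ distinct valuations & $\frac e{e-1}$ & $3.56$ \cite{BFHLZ} & $\frac e{e-1}$\\\hline
Unrestricted & $\frac e{e-1}$ & $3.56$ \cite{BFHLZ} & open\\\hline
\end{tabular}
\caption{Approximation factors, up to an additive $\eps$. Section~\ref{sec:tight} discusses the lower bounds.}\label{tab}
\end{table}

\subsection{Techniques}
The factor $1-1/e$ is usually obtained by taking each item independently with its fractional probability. This controls $\E[v]$, whereas we need $\E[\ln v]$. The standard protection against a value of zero is to give every agent one item through a matching. Even an ideal version of this falls short.

\begin{example}
There are $n$ items of each of three colors, and every agent values a set by the number of colors in it. Thus $\OPT=3$. Give each agent one random item, and assign the other $2n$ items independently. As $n$ grows, an agent's value tends to $1+\mathrm{Bin}(2,1-e^{-2/3})$. Its geometric mean is about $\OPT/1.636$.
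\end{example}

So an agent must adapt to what she has already received. The loss in the mean can use up the whole factor $1-1/e$, so we can afford no further loss from variance. Adaptivity raises three difficulties.

\paragraph{Sampling one bundle.} We need a random set with prescribed marginals whose \emph{geometric} mean value is a $1-1/e$ fraction of the target. By duality, it suffices to meet one expected budget under arbitrary item prices. Greedy does this if it may buy a fraction of its last item. Buying that item at random loses in the logarithm, and the loss grows with the item's price. However, expensive items also make greedy outperform the curve $1-e^{-y}$ in its early steps. We show that the early gain pays for the final loss under every price vector.

\paragraph{Making the bundles disjoint.} Contention resolution would lose another constant factor. Instead, each item has a Poisson clock, which the agents of a random block run in turn. An unlucky agent runs it for longer and a lucky one for less time. In a spread solution these fluctuations average out, and almost all agents receive almost all of their sampled value.

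\paragraph{Repairing failures.} One empty-handed agent makes the $\NSW$ zero. Giving her an item may displace a long chain of agents whose values differ by arbitrary factors. We prove that a small fraction of failures can nevertheless be repaired at small total cost. The proof combines random reserves with the dual prices of a maximum weight matching.

\subsection{Further Related Work}
For additive valuations, constant factors were obtained in~\cite{CG,BKV}, and the factor $e^{1/e}$ was recently improved~\cite{Vis}. For asymmetric agents, constant factors are known under additive~\cite{FL} and submodular~\cite{FHLZ,BFHLZ} valuations. Subadditive valuations with demand queries are treated in~\cite{DLRV,CFHLZ}. Identical valuations are studied in~\cite{BS} for subadditive agents, and in~\cite{Boe} for the submodular max-min objective.

We use several known ideas. Our LP constraints are a capped form of Wolsey's submodular covering inequalities~\cite{Wol}, and analyzing such inequalities with Poisson clocks goes back to~\cite{CCPV}. Rematching was introduced for $\NSW$ in~\cite{GKK} and developed in~\cite{LV,GHLVV}. Random subsets of geometrically decreasing density are used to control logarithmic welfare in~\cite{DLRV,CFHLZ}. We also use linear grouping~\cite{FdlVL}, multiplicative weights~\cite{AHK} and the ellipsoid method~\cite{GLS}.

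\medskip\noindent
\textbf{Organization of the paper:} Section~\ref{sec:sample} constructs the sampler, and Section~\ref{sec:rematch} the repair procedure. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Sections~\ref{sec:special} and~\ref{sec:tight} treat special cases and tightness, and Section~\ref{sec:concl} lists open problems.

\section{Sampling One Bundle}\label{sec:sample}
Fix a valuation $v$, a \emph{level} $h>0$ and a \emph{cap} $\tau\in\{1/2,\alpha\}$. For a set $B$ with $v(B)<h$, let
\[
r_j(B)=\frac{\min\{v(j\mid B),\ \tau h,\ h-v(B)\}}{h-v(B)}\in[0,1].
\]
We consider the following constraints on a vector of \emph{rates} $x\in\mathbb R_+^{\Goods}$:
\begin{align}
\sum_j x_j\,r_j(B)&\ge1 &&\text{for all $B$ with $v(B)<h$},\label{eq:cover}\\
\sum_{j:\,v(j)\ge h/2}x_j&\ge1 &&\text{if $\tau=\alpha$}.\label{eq:top}
\end{align}

A \emph{sampler} with rates $x$ is a continuous-time randomized process. At each moment it chooses numbers $\beta_j\in[0,1]$, based on its past and its private coins, and item $j$ is \emph{hit} at rate $x_j\beta_j$. At some time $T$ it stops and outputs a set $R$ of items that it has hit. Its \emph{exposure} to $j$ is $Z_j=x_j\int_0^T\beta_j\,dt$. Note that $Z_j\le x_jT$, and that $j$ is hit with probability at most $\E Z_j$.

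\begin{theorem}\label{thm:sample}
Let $x$ satisfy \eqref{eq:top}. In polynomial time, and with exponentially small error probability, we can find either a set violating \eqref{eq:cover}, or an efficiently simulable sampler with
\[
\E\ln v(R)\ge\ln(\alpha h)-O(\eps),\qquad \E Z_j\le x_j\ \text{ for all }j,\qquad \E T^2=O(\eps^{-2}).
\]
\end{theorem}

\subsection{Notation}
We discard the items with $x_j=0$. The \emph{position} of a set $B$ is $y=-\ln(1-v(B)/h)$, with $y=\infty$ if $v(B)\ge h$. Its \emph{payoff} is
\[
g(y)=\ln(1-e^{-y})=\ln\min\{v(B)/h,1\}.
\]
Thus $g(1)=\ln\alpha$, which lies between $-0.4587$ and $-0.4586$. When $B$ is clear we write $r_j$ for $r_j(B)$. We have $r_j\le\tau e^y$, and adding $j$ to $B$ raises the position by at least $\Delta_j=-\ln(1-r_j)\ge r_j$.

For $y<1$ put $z=1-y$. For $0<y<1$ put $\kappa=(g(1)-g(y))/z$. The \emph{worth} of item $j$ is
\[
w_j=\begin{cases}\Delta_j&\text{if }\Delta_j\le z,\\[2pt] \big(g(y+\Delta_j)-g(y)\big)/\kappa&\text{if }\Delta_j>z.\end{cases}
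\]
We use it only when $\tau=1/2$, and then the second case does not occur at $y=0$. In the second case $w_j>z$. Finally, let
\[
\varphi_y(p)=p+\tfrac38\,(2y-1)\,p\min\{p,1\}.
\]
This function is continuous, strictly increasing and unbounded in $p\ge0$, and nondecreasing in $y\in[0,1]$.

\subsection{Algorithm}
The sampler is a mixture of \emph{rules}. A rule is defined for prices $p_j\ge0$ with $\sum_jx_jp_j=1-\eps$. It starts from $B=\emptyset$, and $P$ denotes the price of the current set $B$. It stops when $y\ge1$. Otherwise, if $B$ violates \eqref{eq:cover}, it \emph{aborts}. For the analysis, an aborted run is assigned payoff $0$.

In every other state, the rule \emph{offers} some of the items with $r_j>0$, and an offered item $j$ arrives at rate $x_j$. An ordinary arrival is added to $B$. A \emph{final} arrival is added with a stated probability $\beta_j$, and the rule then stops in either case. Only arrivals that are added count as hits; the others are simulated with private coins.

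\paragraph{Rule A, for $\tau=1/2$.} Define $\lambda(y)>0$ by $\sum_jx_j\varphi_y(\lambda(y)p_j)=1-\eps$. Offer $j$ if $w_j\ge\lambda(y)p_j$. Its arrival is final if $\Delta_j>z$, with $\beta_j=z/w_j$.

\paragraph{Rule B, for $\tau=\alpha$.} Divide the items with $v(j)\ge h/2$ into the set $J_0$ of those with $p_j\le0.643$, and the set $J_1$ of the others. Call $y-P$ the \emph{credit}.
\begin{enumerate}
\item While the credit is below $0.05$, all arrivals are ordinary. If $\sum_{j\in J_0}x_j\ge\eps$, offer exactly $J_0$. Otherwise offer $j\in J_1$ if $r_j\ge1.4p_j-0.4$, and offer $j\notin J_1$ if $r_j\ge1.4p_j$.
\item Afterwards, offer $j$ if $r_j\ge p_j$. Its arrival is final if $P+p_j>1$, with $\beta_j=(1-P)/p_j$.
\end{enumerate}

\paragraph{Rule C, for either cap.} Offer $j$ if $r_j\ge p_j$. All arrivals are ordinary, and the rule stops as soon as $y\ge0.1$.

\subsection{Analysis}
The first lemma is the comparison of early gain and final loss. For $y<1/2$ it says that an item is worth more than $r_j$. For $y>1/2$ it bounds how much less the item can be worth.

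\begin{lemma}\label{lem:worth}
If $\tau=1/2$ and $y<1$, then $r_j\le\varphi_y(w_j)$ for every item $j$.
\end{lemma}
\begin{proof}
Inverting the definition of worth gives $r_j=r(w_j)$, where
\[
r(w)=1-e^{-w}\ \text{ for }w\le z,\qquad r(w)=(e^y-1)(e^{\kappa w}-1)\ \text{ for }w\ge z.
\]
The function $(w-1+e^{-w})/w^2$ is decreasing and exceeds $3/8$ at $w=0.8$. Hence
\begin{equation}\label{eq:small}
r(w)\le w-\tfrac38w^2\le\varphi_y(w)\qquad\text{for }w\le\min\{z,0.8\}.
\end{equation}

For $z\le0.4$ let $\bar r=1$ and $L=-\ln\alpha$. For $z>0.4$ let $\bar r=e^y/2$ and $L=\ln\big((3/2-e^{-y})/\alpha\big)$. In both ranges $r_j\le\bar r$. For $p>z$, the inequality $r(p)\le\bar r$ is equivalent to $(p-z)\kappa\le L$. We will choose $p=p(z)\le1$, with $p\le z$ exactly when $z\ge0.8$, such that
\[
\text{(a)}\quad\varphi_y(p)\ge\bar r,\qquad\qquad\text{(b)}\quad(p-z)\kappa\le L\ \text{ if }z<0.8.
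\]

This suffices. If $w_j\ge p$, then $r_j\le\bar r\le\varphi_y(w_j)$ by (a). Our choice has $\min\{z,p\}\le0.8$, so \eqref{eq:small} covers $w_j\le\min\{z,p\}$. On the remaining interval $[z,p]$, the function $r(w)/w$ is convex and $\varphi_y(w)/w$ is linear. So it is enough to compare them at the endpoints, where \eqref{eq:small}, (a) and (b) apply.

Let $p(z)$ interpolate linearly between the nodes below, separately in the two ranges. The other rows are obtained by direct evaluation, with $\kappa=1/(e-1)$ at $z=0$.
\[
\begin{array}{c|ccc|cccc}
z&0&0.2&0.4&0.4&0.6&0.8&1\\\hline
p&0.775&0.842&0.935&0.865&0.8&0.8&0.8\\
\bar r\le&1&1&1&0.912&0.746&0.611&0.5\\
\varphi_y(p)\ge&1&1&1&0.921&0.752&0.656&0.56\\
\kappa\le&0.582&0.690&0.843&0.843&1.085&1.562&\\
(p-z)\kappa\le&0.452&0.443&0.452&0.392&0.217&0&\\
L\ge&0.458&0.458&0.458&0.4086&0.271&0.074&
\end{array}
\]

For (a), note that $\bar r$ is convex in $z$ on each of the five intervals. The second derivative of $\varphi_{1-z}(p(z))$ is $\frac38\big(2(1-2z)p'^2-8pp'\big)$. It is negative on the first two intervals and zero on the last two. On $[0.4,0.6]$ it is below $0.9$, so the function lies at most $0.0045$ below its chord. This is less than the margin at both nodes.

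For (b), note that $L$ is concave in $z$ on each interval, and that $\kappa=\int_0^1(e^{1-sz}-1)^{-1}ds$ is convex. So we may replace both by their chords. On an interval, a product of two linear functions exceeds its chord by at most a quarter of the product of their absolute increments. On the four relevant intervals this is at most $0.004$, $0.005$, $0.0161$ and $0.024$. Each is less than the margin at both of its nodes.
\end{proof}

\begin{lemma}\label{lem:A}
Rule A has expected price at most $1$ and expected payoff at least $g(1)$.
\end{lemma}
\begin{proof}
Since $\varphi_y$ is nondecreasing in $y$, the function $\lambda$ is nonincreasing. Dividing its defining equation by $(1-\eps)\lambda(y)$ gives
\[
\frac1{\lambda(y)}=1+\tfrac38(2y-1)\,\omega(y),\qquad\text{where }\ \omega(y)=\sum_j\frac{x_jp_j}{1-\eps}\min\{\lambda(y)p_j,1\}.
\]
The function $\omega$ is nonincreasing, so $\int_0^1(2y-1)\omega(y)\,dy\le0$. Thus $\int_0^1dy/\lambda(y)\le1$.

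An ordinary arrival at position $y$ costs at most $\Delta_j/\lambda(y)\le\int_y^{y+\Delta_j}ds/\lambda(s)$. A final arrival has expected cost $\beta_jp_j\le z/\lambda(y)\le\int_y^1ds/\lambda(s)$. The intervals of integration lie in $[0,1]$ and do not overlap, which bounds the price.

After a final arrival, the expected payoff is at least $g(y)+\beta_j\kappa w_j=g(1)$. Every other way of ending has payoff at least $g(1)$.
\end{proof}

\begin{lemma}\label{lem:B}
Rule B has expected price at most $1$ and expected payoff at least $g(1)$.
\end{lemma}
\begin{proof}
We first show that $P\le1$ throughout the first phase. If $J_0$ is offered, one arrival gives credit at least $\ln2-0.643>0.05$ and ends the phase.

Otherwise, an arrival $j\notin J_1$ adds at least $0.4p_j$ to the credit. An arrival $j\in J_1$ adds at least $-\ln(1.4(1-p_j))-p_j$. This expression increases in $p_j$ and exceeds $0.05$ at $0.643$, so such an arrival ends the phase. Hence, before any arrival of this phase, $P<0.125$ and $y<0.175$. Then $r_j\le\alpha e^{0.175}<0.76$, so every offered item has $p_j<0.83$, and $P$ stays below $1$.

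In the second phase $\Delta_j\ge r_j\ge p_j$, so the credit remains at least $0.05$. The choice of $\beta_j$ bounds the expected price by $1$.

Consider a final arrival, and let $u=1-e^{-y}$. Adding $j$ gives payoff at least $\ln(u+p_j(1-u))\ge(1-p_j)\ln u$. The expected payoff is therefore at least
\[
(1-\beta_jp_j)\ln u=P\ln u=-\frac Py\,\ln u\,\ln(1-u)\ge-0.95\,(\ln2)^2>g(1).
\]
Here we used $P\le y-0.05\le0.95y$, and the elementary fact that $\ln u\,\ln(1-u)$ is largest at $u=1/2$. Every other way of ending has payoff at least $g(1)$.
\end{proof}

\begin{lemma}\label{lem:time}
From any state of any of the three rules, the expected remaining time is at most $4/\eps$.
\end{lemma}
\begin{proof}
We claim that the offered items always satisfy $\sum x_jr_j\ge\eps/2$. This is clear when Rule B offers $J_0$. In the other cases, by \eqref{eq:cover}, it is enough that the items \emph{not} offered contribute at most $1-\eps$.

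In Rule A, Lemma~\ref{lem:worth} bounds their contribution by $\sum_jx_j\varphi_y(\lambda(y)p_j)=1-\eps$. In the first phase of Rule B, \eqref{eq:top} gives $\sum_{J_1}x_j\ge1-\eps$, so their contribution is at most $1.4(1-\eps)-0.4(1-\eps)$. In the remaining cases it is at most $\sum_jx_jp_j=1-\eps$.

The sum of $r_j$ over all arrivals is at most $2$, because $y<1$ before the last one. By the claim, this sum has drift at least $\eps/2$ while the rule runs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Rule C pays at most $0.1+\alpha e^{0.1}<0.8$ and has payoff at least $g(0.1)$. Run it with probability $10\eps$, and otherwise run Rule A or B according to $\tau$. This mixture has expected payoff at least $g(1)-O(\eps)$ and expected price at most $1-2\eps\le(1-\eps)^2$.

Let $U_j=\E Z_j/x_j$, which lies in $[0,4/\eps]$. The expected price equals $\sum_jp_jx_jU_j$. For any probability vector $\nu$ on the items, the prices $p_j=(1-\eps)\nu_j/x_j$ therefore give a mixture with $\sum_j\nu_jU_j\le1-\eps$.

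Apply multiplicative weights~\cite{AHK} with the items as experts. After $O(\eps^{-4}\ln(2m))$ rounds, the average of the mixtures found has $U_j\le1-\eps/2$ for all $j$. Each round needs the $U_j$ only to additive error $\eps/8$. Simulation provides this, since $T$ has exponential tails by Lemma~\ref{lem:time}.

Now simulate the averaged rule polynomially many times. If a run aborts, return its violated set. Otherwise, except with exponentially small error probability, its abort probability is at most $\eps/2$. The sampler repeats the averaged rule until a run does not abort, and outputs the set of that run.

The repetition multiplies each expected exposure by at most $1/(1-\eps/2)$. Aborted runs have payoff $0$, so it multiplies the expected payoff by at most the same factor. The expected remaining time is always $O(1/\eps)$, which gives $\E T^2=O(\eps^{-2})$.
\end{proof}

\section{Rematching}\label{sec:rematch}
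Fix numbers $\bar x_{ij}\ge0$ with $\sum_i\bar x_{ij}\le1$ for each $j$. We draw pairwise disjoint \emph{reserves} $E_i^k$, for $i\in\A$ and $k=0,1,\dots$. Independently for each item $j$, we put it in $E_i^k$ with probability $\rho_k\bar x_{ij}$, where $\rho_k=\eps^52^{-k-1}$. An item is thus reserved with probability at most $\eps^5$.

Let $R_1,\dots,R_n$ be random sets, jointly independent of the reserves, with $v_i(R_i)>0$ and $\Pr[j\in R_i]\le\bar x_{ij}$. They may overlap. Let $a_i$ be the item of $R_i$ with the largest singleton value, called the \emph{anchor} of $i$. Let $b_i$ be the second such item, if there is one.

Suppose that sets $D_i\subseteq R_i$ have been \emph{delivered}, and that they are disjoint from each other and from the reserves. Agent $i$ is \emph{successful} if $D_i$ contains $a_i$ and $b_i$ and satisfies $v_i(D_i)\ge(1-\eps)v_i(R_i)$. Otherwise she has \emph{failed}.

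\begin{theorem}\label{thm:rematch}
Suppose the expected number of failed agents is $O(\eps^4n)$. Then the polynomial-time algorithm $\Rematch$ returns an allocation $(S_i)$ with
\[
\E\sum_i\ln v_i(S_i)\ \ge\ \E\sum_i\ln v_i(R_i)-O(\eps n).
\]
\end{theorem}

\subsection{Notation}
Define the \emph{insured value} of an item by
\[
u_i(j)=\min_{k\ge0}\ 4^k\max\{v_i(j),v_i(E_i^k)\}\ \ge\ v_i(j).
\]
If $s$ items are removed from the reserves of $i$, then one of $E_i^0,\dots,E_i^s$ is intact. Therefore:
\begin{equation}\label{eq:insured}
\text{item $j$ together with what is left of her reserves is worth at least $4^{-s}u_i(j)$ to $i$.}
\end{equation}

Let $\mu:\A\to\Goods$ be a matching of all agents that maximizes $W=\sum_i\ln u_i(\mu(i))$. LP duality gives numbers $\theta_i$ and $\pi_j\ge0$ with
\[
\ln u_i(j)\le\theta_i+\pi_j\qquad\text{for all }i,j.
\]
Equality holds on $\mu$, and $\pi_j=0$ for unmatched items. Let $\Theta=\eps^{-3}$. An item is \emph{high} if $\pi_j>\Theta$, so every high item is matched. An \emph{orphan} is a high item that is not the anchor of any successful agent.

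Agent $i$ is \emph{loose} if $u_i(a_i)\ge(1-\eps)v_i(R_i)$, and \emph{firm} otherwise.

\subsection{Algorithm}
For $F\subseteq\A$, define an allocation as follows. Each $i\in F$ receives $\mu(i)$. Every agent also keeps the items of $D_i$ and of her reserves that lie outside $\mu(F)$. Leftover items are assigned arbitrarily.

$\Rematch$ returns the better of two such allocations. The first uses $F=\A$. The second uses the set $F$ built by the following steps.
\begin{enumerate}
\item Put all failed agents in $F$.
\item For each orphan $j$, add a \emph{chain} of agents, starting with $\mu^{-1}(j)$. While the last agent $i$ of the chain is successful and $a_i$ is high, append $\mu^{-1}(a_i)$.
\item As long as possible, add a loose agent $i$ with $a_i\in\mu(F)$, or a firm agent $i$ with $a_i,b_i\in\mu(F)$.
\end{enumerate}
A chain cannot revisit an agent, because the anchors of successful agents are distinct and are not orphans.

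\subsection{Analysis}
We first show that one insured item recovers most of the logarithmic value of a bundle, whatever the size of the bundle. Let $\ell=\ln(1/\eps)$.

\begin{lemma}\label{lem:gap}
Let $R$ be a random set with $\Pr[j\in R]\le\bar x_{ij}$ for all $j$, and let $a$ be its most valuable item for $i$. Define its \emph{gap} as $G=\max\{0,\ln(v_i(R)/u_i(a))\}$, or $G=0$ if $v_i(R)=0$. Then $\E G^2=O(\ell^2)$.
\end{lemma}
\begin{proof}
We omit the index $i$. Fix $k\ge0$ and $K\ge2$, and let $\sigma=\max\{v(a),v(E^k)\}$. Suppose the event $v(R)>K\sigma$ has probability $q>0$. Let $\sigma_0>0$ be a median of $\sigma$ conditioned on this event. Then
\[
\Pr\big[v(R)>K\max\{v(a),\sigma_0\}\big]\ge q/2\qquad\text{and}\qquad\Pr\big[v(E^k)\le\sigma_0\big]\ge q/2.
\]
Let $R$ satisfy the first of these events, and put $\sigma'=\max\{v(a),\sigma_0\}$. For any $B$ with $v(B)\le\sigma_0$,
\[
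\sum_{j\in R}\min\{v(j\mid B),\sigma_0\}\ \ge\ \frac{\sigma_0}{\sigma'}\sum_{j\in R}v(j\mid B)\ \ge\ (K-1)\sigma_0.
\]
Averaging over $R$ gives $\sum_j\bar x_j\min\{v(j\mid B),\sigma_0\}\ge q(K-1)\sigma_0/2$.

Now grow $B$ from $\emptyset$, adding each $j$ at rate $\bar x_j$, until $v(B)>\sigma_0$. The increments, each truncated at $\sigma_0$, sum to at most $2\sigma_0$. So the expected duration is at most $4/(q(K-1))$. The reserve $E^k$ stochastically dominates the set of items that arrive by time $\rho_k$. By Markov's inequality,
\[
\frac q2\le\frac4{q(K-1)\rho_k},\qquad\text{and so}\qquad q\le\frac4{\sqrt{K\rho_k}}.
\]
Take $K=e^s4^k$ and sum over $k$. This gives $\Pr[G>s]=O(\eps^{-5/2}e^{-s/2})$ for $s\ge1$, and the lemma follows.
\end{proof}

Let $G_i$ be the sum of $\ell$, the gap of $R_i$, and the gap of $R_i\setminus\{a_i\}$. Then $\E G_i^2=O(\ell^2)$. A firm agent has $v_i(R_i\setminus\{a_i\})>\eps v_i(R_i)$. Hence
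\begin{equation}\label{eq:ab}
u_i(a_i)\ge e^{-G_i}v_i(R_i)\ \text{ for all }i,\qquad u_i(b_i)\ge e^{-G_i}v_i(R_i)\ \text{ for firm }i.
\end{equation}

Let $\Gamma=\E\sum_i\ln v_i(R_i)$. Let $f$ be the number of failed agents, $d$ the number of orphans, and $d'$ the number of firm agents with a high anchor. We write $\E'$ for expectation conditioned on the reserves. This conditioning fixes $u$, $\mu$, $\theta$, $\pi$ and $W$, and does not change the law of the sets $R_i$.

\begin{lemma}\label{lem:few}
If $W\le\Gamma+2n$, then $\E'[d+d']\le\E'f+O\big(\E'\sum_iG_i\big)/\Theta$.
\end{lemma}
\begin{proof}
Let $A_j=\sum_i\Pr[a_i=j]\le1$, and let $s_i=\theta_i+\pi_{a_i}-\ln u_i(a_i)\ge0$. We have $W=\sum_i\theta_i+\sum_j\pi_j$ and $G_i\ge1$. So \eqref{eq:ab} gives
\begin{equation}\label{eq:slack}
\E'\sum_is_i+\sum_j\pi_j(1-A_j)=W-\E'\sum_i\ln u_i(a_i)\le3\,\E'\sum_iG_i.
\end{equation}
The anchors of successful agents are distinct. Thus $\E'd\le\sum_{j\text{ high}}(1-A_j)+\E'f$, and \eqref{eq:slack} gives the bound on $d$.

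A firm agent has $u_i(a_i)<v_i(R_i)\le e^{G_i}u_i(b_i)$, and so $\pi_{a_i}\le s_i+\pi_{b_i}+G_i$. Also $\sum_i\Pr[b_i=j]\le1-A_j$. By \eqref{eq:slack}, $\E'\sum_{i\text{ firm}}\pi_{a_i}\le4\,\E'\sum_iG_i$. This gives the bound on $d'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rematch}]
The choice $F=\A$ removes at most $n$ items from the reserves. By \eqref{eq:insured}, its sum of logarithms is at least $W-n\ln4$. This exceeds $\Gamma$ if $W>\Gamma+2n$. So consider reserves with $W\le\Gamma+2n$, and the second choice of $F$.

Call an item of $\mu(F)$ \emph{stolen} if it is not the anchor of a successful agent in $F$. Every successful agent in $F$ has her anchor in $\mu(F)$, except possibly the last agents of the $d$ chains. Since $|\mu(F)|=|F|$, at most $f+d$ items are stolen. Each item taken from a reserve, or from an agent outside $F$, is stolen. So is $b_i$ for each firm agent added in Step~3.

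Let $Q$ consist of the failed agents, the firm agents in $F$, and the firm agents outside $F$ who lose an item of $D_i$. The preceding paragraph shows that $|Q|\le d'+O(f+d)$.

We now bound each agent's loss $\ln v_i(R_i)-\ln v_i(S_i)$. The factors $4^{-s}$ in \eqref{eq:insured} cost at most $(f+d)\ln4$ in total, and we set them aside.
\begin{itemize}
\item An agent outside $F$ keeps $a_i$ if she is loose, and keeps $a_i$ or $b_i$ if she is firm. If she is in $Q$, she loses at most $G_i$ by \eqref{eq:ab}. Otherwise she is loose or keeps all of $D_i$, and loses at most $2\eps$.
\item An agent in $F$ has $\ln u_i(\mu(i))\ge\ln u_i(a_i)+\pi_{\mu(i)}-\pi_{a_i}$. She loses at most $\pi_{a_i}-\pi_{\mu(i)}$, plus $G_i$ if she is in $Q$, or plus $2\eps$ otherwise.
\end{itemize}

It remains to sum the price differences. Let $\pi_j^+=\max\{\pi_j-\Theta,0\}$. The anchors of successful agents in $F$ cancel against items of $\mu(F)$, except for at most $d$ anchors that are not high. All $d$ orphans lie in $\mu(F)$. Therefore
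\[
\sum_{i\in F}(\pi_{a_i}-\pi_{\mu(i)})\ \le\ \sum_{i\text{ failed}}\pi_{a_i}-\sum_{j\text{ orphan}}\pi_j^+\ \le\ f\Theta+\sum_{i\in\A}\pi^+_{a_i}-\sum_{j\in\Goods}\pi_j^+ .
\]
Since $A_j\le1$, the conditional expectation of the right side is at most $\Theta\,\E'f$.

Now average over the reserves, setting $Q=\emptyset$ and $d=d'=0$ when $W>\Gamma+2n$. By Lemma~\ref{lem:few}, both $\E d$ and $\E|Q|$ are $O(\eps^3\ell n)$. By Cauchy--Schwarz,
\[
\E\sum_{i\in Q}G_i\le\Big(\E|Q|\cdot\E\sum_iG_i^2\Big)^{1/2}=O\big((\eps\ell)^{3/2}n\big)=O(\eps n).
\]
The other losses are $2\eps n$, $\Theta\,\E f$ and $\E[f+d]\ln4$. Each is $O(\eps n)$.
\end{proof}

\section{Spread Allocations}\label{sec:main}
In this section we prove Theorem~\ref{thm:main}. We take $\delta=\eps^{24}$ and lose a factor $1-O(\eps)$; rescaling $\eps$ gives the stated form. We may assume $\OPT_\delta>0$.

\subsection{Notation}
Our linear program has several \emph{columns} for each agent $i$. A column $c$ has a mass $q_c\ge0$ and a vector $X_c\in\mathbb R_+^{\Goods}$. If $q_c>0$, its rates are $x_c=X_c/q_c$. There are two kinds of columns.
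\begin{itemize}
\item A \emph{singleton column} is supported on the items with $v_i(j)>0$ and satisfies $\sum_jX_{cj}=q_c$. It contributes $\sum_jX_{cj}\ln v_i(j)$ to the objective.
\item A \emph{bundle column} has a level $h$ and a cap $\tau$. The vector $X_c$ satisfies \eqref{eq:cover} and \eqref{eq:top} for $v_i$, with right-hand sides $q_c$. It contributes $q_c\ln(\alpha h)$.
\end{itemize}
The levels are the powers of $1+\eps$ from just below the least positive $v_i(j)$ up to $v_i(\Goods)$. Each column comes in two copies, one \emph{spread} and one \emph{free}. Let $\bar x_{ij}$ be the sum of $X_{cj}$ over the columns of agent $i$. The remaining constraints are
\[
\sum_{c\text{ of }i}q_c=1\ \ \forall i,\qquad\sum_i\bar x_{ij}\le1\ \ \forall j,\qquad X_{cj}\le\eps^{20}q_c\ \ \forall j,\ \forall\text{ spread }c,\qquad\sum_{c\text{ free}}q_c\le8\eps^4n.
\]

\subsection{Algorithm}
The algorithm $\Main$ has three phases.

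\paragraph{Phase 1: solving the LP.} Round the objective coefficients down to multiples of $\eps$. For each multiple of $\eps n$ in the range of the objective, require the objective to be at least this target, and run the ellipsoid method~\cite{GLS}.

At a queried point, first check all constraints other than \eqref{eq:cover}. Then apply Theorem~\ref{thm:sample} to each bundle column of positive mass. If no violated constraint is found, \emph{accept} the point and end the run. Keep the accepted point with the largest target, together with its samplers. The sampler of a singleton column runs with all $\beta_j=1$ and outputs the first item it hits.

\paragraph{Phase 2: sampling.} Draw the reserves for $\bar x$, independently of everything else in this phase. Let $N=\eps^{-5}$. Each agent independently picks one of her columns $c$ with probability $q_c$, and one of $N$ \emph{blocks} uniformly. If her column is spread, she becomes \emph{active} with probability $1-\eps^4$. All other agents draw $R_i$ from their samplers privately, and have $D_i=\emptyset$.

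Each block has a \emph{clock} for each item, which is a unit-rate Poisson process on $[0,\infty)$. The block \emph{owns} the item if this clock has a point in $[0,1/N]$. This event has probability less than $1/N$. So we can couple the $N$ clocks of each item in such a way that at most one block owns it. Different items are independent.

The active agents of a block run their samplers one after another, in index order. A sampler advances the block's clock for $j$ at speed $x_{cj}\beta_j$, from where the previous agent left it. It hits $j$ whenever that clock reaches a point. Its output is $R_i$. An item $j\in R_i$ is put in $D_i$ if it is not reserved, the block owns it, and $i$ was the first agent of the block to hit it.

\paragraph{Phase 3: rematching.} Run $\Rematch$ and return its allocation.

\subsection{Analysis}
\begin{lemma}\label{lem:lp}
The LP has a solution with objective at least $n\ln(\alpha\,\OPT_\delta)-O(\eps n)$.
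\end{lemma}
\begin{proof}
Consider a set $S$ with $v_i(S)=V>0$, whose best item has value $V'$. If $V'\ge\alpha V$, call $S$ a \emph{singleton set}, and represent it by that item in a singleton column. Otherwise give $S$ the cap $\tau=1/2$ if $V'<V/2$, and the cap $\tau=\alpha$ if not. We need two facts about sets with a cap.

First, the indicator vector of $S$ satisfies \eqref{eq:cover} and \eqref{eq:top} at every level $h\le V$. Constraint \eqref{eq:top} is immediate. At $h=V$ the cap has no effect on the items of $S$, so \eqref{eq:cover} follows from submodularity. Lowering $h$ can only increase each $r_j(B)$.

Second, $S$ splits into two parts, each of value at least $V/(2e)$. If some item has at least this value, let it be one part; the rest has value more than $(1-\alpha)V=V/e$. If not, collect items until their value first reaches $V/(2e)$. This part has value below $V/e$, so the rest has value above $\alpha V$.

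By the first fact, any set $S$ of positive value can be placed in a free column. There it contributes at least $\ln(\alpha v_i(S))-\eps$ per unit of mass.

Now take an optimal $\delta$-spread fractional allocation. Place all sets of the at most $\delta n$ exceptional agents in free columns. For each other agent, treat the singleton sets and the sets of each cap separately. Let $\gamma=\eps^4$.

Place the singleton sets in the spread singleton column if their total mass is at least $\gamma$, and in the free one otherwise.

Sort the sets of a given cap by decreasing value. Cut them into slices $1,\dots,M$ of mass $\gamma$, and a remainder of smaller mass. If $M\le2$, place everything in free columns. Otherwise proceed as follows.
\begin{itemize}
\item Place the remainder in free columns.
\item Split each set of slice $1$ in two, and place both parts in free columns. This creates mass $2\gamma$. It accounts for slices $1$ and $2$, with an extra loss of at most $2\gamma\ln(2e)$.
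\item For $2\le k<M$, place slice $k$ in the spread column whose level is the least value in the slice, rounded down. It accounts for slice $k+1$, whose values are no larger. Discard the sets of slice $M$.
\end{itemize}

Each agent still has total mass $1$, and no item is used more than before. Every batch placed in a spread column has mass at least $\gamma$ and uses each item at most $\delta=\eps^{20}\gamma$. The free mass is at most $\delta n+7\gamma n\le8\eps^4n$. The objective is at least $\sum_i\E\ln(\alpha v_i(S_i))-O(\eps n)$.
\end{proof}

\begin{lemma}\label{lem:pack}
The sets $R_i$ and $D_i$ of Phase 2 satisfy the hypotheses of Theorem~\ref{thm:rematch}.
\end{lemma}
\begin{proof}
The clocks of one block are independent Poisson processes. By memorylessness, their unused parts are again independent Poisson processes when an agent starts. So each run has the law of its sampler, and is independent of the earlier runs in its block. In particular, $v_i(R_i)>0$ and $\Pr[j\in R_i]\le\bar x_{ij}$. By construction, the sets $D_i$ are disjoint and avoid the reserves. It remains to count failures.

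The expected number of inactive agents is at most $9\eps^4n$. The run of an active agent lasts longer than $\eps^{-9}$ with probability $O(\eps^{16})$. Condition on the choices and the entire run of an active agent $i$ whose run is no longer than this. Her exposure to any item is at most $\eps^{11}\le\eps^4/(2N)$.

Fix $j\in R_i$, and let $Y$ be the total exposure to $j$ of the earlier agents in her block. It is a sum of independent terms, one for each agent of smaller index. We have $\E Y\le(1-\eps^4)/N$ and
\[
\operatorname{Var}Y\ \le\ \frac1N\sum_{c\text{ spread}}q_c\,x_{cj}^2\cdot O(\eps^{-2})\ =\ O(\eps^{18}/N)\ =\ O(\eps^{23}).
\]
Item $j$ is delivered to $i$ unless one of the following happens.
\begin{itemize}
\item It is reserved. This has probability at most $\eps^5$.
\item An earlier agent of the block hits it. This has probability at most $\E Y\le\eps^5$.
\item $Y>(1-\eps^4/2)/N$. By Chebyshev's inequality, this has probability $O(\eps^{23}/\eps^{18})=O(\eps^5)$.
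\end{itemize}
Indeed, if none of these happens, then $i$ reaches the first point of the clock, and this point lies in $[0,1/N]$.

Thus each item of $R_i$, including $a_i$ and $b_i$, is lost with probability $O(\eps^5)$. Order $R_i$, and weigh each item by its marginal value over its predecessors. The weights sum to $v_i(R_i)$. By submodularity, $v_i(D_i)$ is at least the weight of $D_i$. By Markov's inequality, $v_i(D_i)<(1-\eps)v_i(R_i)$ has probability $O(\eps^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The LP has polynomially many variables, its constraints have polynomial length, and there are polynomially many targets. So Phase 1 makes polynomially many calls to Theorem~\ref{thm:sample}. With probability at least $1-\eps$, none of them errs. We condition on such an outcome of Phase 1.

Every cut used is a constraint of the LP. So for a feasible target the ellipsoid method cannot certify emptiness, and it accepts a point. By Lemma~\ref{lem:lp}, the point we keep has objective at least $n\ln(\alpha\,\OPT_\delta)-O(\eps n)$.

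By Theorem~\ref{thm:sample}, $\E\sum_i\ln v_i(R_i)$ is at least this objective minus $O(\eps n)$. By Lemma~\ref{lem:pack} and Theorem~\ref{thm:rematch}, the output satisfies
\[
\E\ln\NSW\ \ge\ \ln(\alpha\,\OPT_\delta)-O(\eps).
\]
Jensen's inequality completes the proof.
\end{proof}

\section{Special Cases}\label{sec:special}
\subsection{Sublinearly Many Valuations}
\begin{corollary}\label{cor:types}
If the agents have $t\le(\eps/C)^{48}n$ distinct valuations, then $\Main$ satisfies $\E[\NSW]\ge(1-1/e-\eps)\OPT$. In particular, $t=o(n)$ allows the factor $\frac e{e-1}+o(1)$ in polynomial time.
\end{corollary}
\begin{proof}
Let $\delta=(\eps/C)^{24}$. Group the agents by valuation, and permute the bundles of an optimal allocation uniformly within each group. This lottery has value $\OPT$. An agent in a group of size at least $1/\delta$ receives any given item with probability at most $\delta$. The smaller groups contain at most $t/\delta\le\delta n$ agents. Hence $\OPT_\delta\ge\OPT$.
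\end{proof}

The algorithm does not need to know the groups. The argument also tolerates differences within a group. If its valuations agree up to scaling and a factor $1+\eps$, the permutation loses only a factor $1+O(\eps)$.

\subsection{Identical Valuations}
\begin{corollary}\label{cor:identical}
For all constants $t$ and $\eps>0$, there is a randomized polynomial-time $(\frac e{e-1}+\eps)$-approximation for any number of symmetric agents with at most $t$ distinct submodular valuations.
\end{corollary}
\begin{proof}
If $n\ge t(C/\eps)^{48}$, apply Corollary~\ref{cor:types}. Otherwise $n$ is bounded by a constant. For constant $n$ and $\eps$, \cite[Theorem~5.1]{GKK} obtains $(1-1/e-\eps)\OPT$ in polynomial time with value queries. Finally, rescale $\eps$.
\end{proof}

\subsection{Items with Many Copies}
The agents may also all be different. Suppose the items come in interchangeable copies, and some optimal allocation gives no agent more than a $\delta$ fraction of the copies of any item. Permuting the copies at random shows that $\OPT_\delta\ge\OPT$. So Theorem~\ref{thm:main} again gives $(1-1/e-\eps)\OPT$.

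\section{Tightness of the Analysis}\label{sec:tight}
By \cite[Theorem~4.1]{GKK}, which builds on~\cite{KLMM}, any constant factor below $\frac e{e-1}$ is $\mathsf{NP}$-hard to achieve for symmetric agents with identical submodular valuations. Hence Corollary~\ref{cor:identical} is optimal.

In the value oracle model there is also an unconditional bound. For every fixed $n$, Mirrokni, Schapira and Vondr\'ak~\cite{MSV} construct two kinds of instances with identical valuations that cannot be distinguished with polynomially many queries. Up to an arbitrarily small error, every agent can receive value $1$ in the first kind. In the second kind the average value is at most $1-(1-1/n)^n$. By the AM--GM inequality, the same gap holds for $\NSW$. For large $n$ these instances satisfy the hypothesis of Corollary~\ref{cor:types}. So the constant $1-1/e$ cannot be improved there or in Theorem~\ref{thm:main}.

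\section{Conclusions}\label{sec:concl}
We have shown that $\frac e{e-1}$ is the exact approximation threshold for symmetric submodular $\NSW$ on instances that have a near-optimal spread fractional allocation. This includes all markets with $o(n)$ distinct valuations. A stronger hardness result, if one exists, must therefore use instances in which a constant fraction of the agents each share their valuation with only a bounded number of others.

The unrestricted problem remains open. Theorems~\ref{thm:sample} and~\ref{thm:rematch} hold for all instances, and spreadness is needed only for the concentration in Lemma~\ref{lem:pack}. An agent who holds a large share of an item cannot run its clock much longer than average. On the other hand, Poisson sampling is wasteful for such an item. We ask whether the second effect can be made to pay for the first.

A second question concerns asymmetric agents. Our repair argument counts all agents equally, and it does not apply when a light agent can displace a much heavier one.

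\end{document}
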